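# Factoriality and the flow of weights for finite-dimensional product systems over $\mathbb N^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the factors generated by all extremal KMS states of quasi-free dynamics on the C\*-algebras of finite-dimensional product systems over $\mathbb N^k$ with commutative coefficients. This class contains finite higher-rank graphs, their cocycle twists, and unitary commutation relations. In the strongly connected case, factoriality of the gauge-invariant KMS state, uniqueness of the KMS state and simplicity are equivalent. This answers a question of Afsar and Sims. The type III factors that arise are exactly the injective ones whose flow of weights is a linear flow on a finite-dimensional torus. In particular, type III$_0$ occurs already for one-vertex twisted 2-graphs. We also prove that factoriality is undecidable for ordinary one-vertex 2-graphs.

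## 1. Introduction

### 1.1 Known results

Let $\mathbb F_\theta^+$ be the one-vertex 2-graph with edges $e_1,\dots,e_m,f_1,\dots,f_n$ and relations $e_if_j=f_{j'}e_{i'}$, where $\theta(i,j)=(i',j')$. Let $\omega$ be the distinguished state of its C\*-algebra $\mathcal O_\theta$. Yang [Y1] assumed that the fixed point algebra of the modular group has a unique trace. She then proved that $\pi_\omega(\mathcal O_\theta)''$ is a factor if and only if $\mathbb F_\theta^+$ is aperiodic, if and only if $\omega$ is the unique KMS state. The factor has type III$_1$ if $\log m/\log n\notin\mathbb Q$, and type III$_{m^{-1/b}}$ if $m^a=n^b$ with $\gcd(a,b)=1$. See also [Y2].

The strongest extensions I know remove this assumption and treat every finite strongly connected $k$-graph $\Lambda$ with its preferred dynamics.

* An Huef, Laca, Raeburn and Sims [HLRS] identified the KMS states with the states of $C^*(\operatorname{Per}\Lambda)$, where $\operatorname{Per}\Lambda$ is the periodicity group.
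* Laca, Larsen, Neshveyev, Sims and Webster [LLNSW, Theorem 3.1] proved that an extremal KMS state of $C^*(\Lambda)$ generates a matrix algebra or the injective III$_\lambda$ factor with $0<\lambda\le1$. They computed $\lambda$, which does not depend on the commutation rules.

KMS states, without their types, have also been classified for generalised gauge actions [FGLP] and for Toeplitz algebras of arbitrary finite $k$-graphs [Ch]. Types for ordinary graphs are computed in [Ok, Th, BT]. For twisted $k$-graphs, simplicity is characterised in [KPS]. Afsar and Sims [AS] described their KMS states by measurable fields of traces, and asked whether simplicity implies uniqueness. Izumi [Iz] obtained III$_0$ factors from Cuntz–Pimsner algebras with infinite-dimensional coefficients.

### 1.2 Setting

A *linear $k$-graph* $X$ consists of a finite nonempty set $V$, finite-dimensional Hilbert spaces $X_p=\bigoplus_{v,w\in V}X_p(v,w)$ for $p\in\mathbb N^k$, and associative bilinear products $X_p\times X_q\to X_{p+q}$. We require:

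* $X_0$ has an orthonormal basis $1_v\in X_0(v,v)$, $v\in V$. The products $1_v\xi$ and $\xi1_w$ are the components of $\xi\in X_p$ in $\bigoplus_uX_p(v,u)$ and $\bigoplus_uX_p(u,w)$.
* The product induces unitaries $\bigoplus_uX_p(v,u)\otimes X_q(u,w)\to X_{p+q}(v,w)$.

These are the product systems [Fo] of finite-dimensional correspondences over $\mathbb C^V$. We call $X$ *strongly connected* if $1_vX_p\ne0$ for all $v,p$, and for all $v,w$ some $X_p(v,w)$ is nonzero.

A finite $k$-graph $\Lambda$ with a normalised $\mathbb T$-valued 2-cocycle $c$ gives an example: take $X_p(v,w)=\ell^2(v\Lambda^pw)$ and $\delta_\mu\delta_\nu=c(\mu,\nu)\delta_{\mu\nu}$. A one-vertex linear 2-graph is obtained by replacing $\theta$ with any unitary $\mathbb C^m\otimes\mathbb C^n\to\mathbb C^n\otimes\mathbb C^m$. These are the unitary commutation relations of [PS].

A *weight* $D$ is a family of positive invertible operators on the spaces $X_p(v,w)$ with $D(\xi\eta)=(D\xi)(D\eta)$. A *path* is a unit vector $e\in X_p(v,w)$ with $De=d(e)e$ for some $d(e)>0$. We write $r(e)=v$ and $s(e)=w$, and call $e$ a *cycle* if $v=w$. Products of composable paths are paths. The symbol $B_p$ denotes any orthonormal basis of $X_p$ consisting of paths.

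The Nica–Toeplitz algebra $\mathcal T_X$ is the universal unital C\*-algebra generated by elements $S_\xi$, linear in $\xi\in X_p$, such that the $P_v=S_{1_v}$ are projections with sum $1$ and
$$S_\xi S_\eta=S_{\xi\eta},\qquad S_e^*S_f=\delta_{e,f}P_{s(e)}\quad(e,f\in B_p),\qquad Q_pQ_q=Q_{p\vee q},$$
where $Q_p=\sum_{e\in B_p}S_eS_e^*$. The Cuntz–Pimsner algebra $\mathcal O_X$ is its quotient by the relations $Q_p=1$.

Put $\sigma_t(S_\xi)=S_{D^{it}\xi}$. A *KMS state* means a $\sigma$-KMS state at value $-1$, that is, a state with
$$\varphi(S_ex)=d(e)\,\varphi(xS_e)\quad\text{for all paths }e\text{ and all }x.\tag{1}$$
Taking $D=e^{-\beta H}$ covers every quasi-free dynamics $S_\xi\mapsto S_{e^{itH}\xi}$ fixing the $P_v$, at every real inverse temperature $\beta$. We write $M_\varphi$ for the von Neumann algebra of the GNS representation $\pi_\varphi$.

Let $W_p(v,w)=\operatorname{Tr}(D|_{X_p(v,w)})$. We call $D$ *critical* if every matrix $W_p$ has spectral radius $1$. For strongly connected $X$, this is equivalent to the existence of a KMS state on $\mathcal O_X$, and there is then exactly one gauge-invariant KMS state $\omega$ (Lemma 2). The *preferred* weight is the critical weight that is scalar on each $X_p$. For $\mathbb F_\theta^+$ it gives Yang's $\sigma$ and $\omega$.

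Write $g=g_+-g_-$ for the decomposition of $g\in\mathbb Z^k$ into positive and negative parts, and $\varepsilon_i$ for the generators of $\mathbb N^k$.

**Definition.** Let $G$ be the set of $(g,t)\in\mathbb Z^k\times\mathbb R$ for which there is a nonzero linear map $U:X_{g_-}\to X_{g_+}$, preserving the $(v,w)$-components, such that
$$U\otimes1=D^{it}\otimes U\quad\text{as maps }X_{g_-+\varepsilon_i}\to X_{g_++\varepsilon_i},\qquad i=1,\dots,k.\tag{2}$$
The two sides are defined by $\xi\eta\mapsto(U\xi)\eta$ and $\eta\xi\mapsto(D^{it}\eta)(U\xi)$, for $\xi\in X_{g_-}$ and $\eta\in X_{\varepsilon_i}$. Set
$$Z=\{g:(g,0)\in G\},\qquad T=\{t:(g,t)\in G\text{ for some }g\},$$
$$T_0=\{t:d(\mu)^{it}=1\text{ for every cycle }\mu\}.$$

For a subgroup $T\subset\mathbb R$ with $\mathbb Z$-basis $t_1,\dots,t_r$, let $\mathcal R_T$ be the injective type III factor with separable predual whose flow of weights is
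$$y\cdot(z_1,\dots,z_r)=(e^{iyt_1}z_1,\dots,e^{iyt_r}z_r)$$
on $\mathbb T^r$ with Haar measure. It is unique because the flow of weights is a complete invariant for such factors [Co, Kr, Ha]. Its type is III$_1$ if $r=0$, III$_\lambda$ with $\lambda=e^{-2\pi/|t_1|}$ if $r=1$, and III$_0$ if $r\ge2$. Since $T$ is the eigenvalue group of the flow, different groups give non-isomorphic factors.

### 1.3 New results

**Theorem A.** *Let $X$ be strongly connected and $D$ critical. Then $G$ is a group, and the following hold.*

1. *There is a representation $g\mapsto u_g$ of $Z$ by central unitaries of $\mathcal O_X$ that identifies $C^*(Z)$ with the centre of $\mathcal O_X$. These unitaries also generate the centre of $M_\omega$. Restriction is an affine bijection from the KMS states of $\mathcal O_X$ onto the states of $C^*(Z)$.*
2. *The following are equivalent: $Z=0$; $M_\omega$ is a factor; $\omega$ is the only KMS state; $\mathcal O_X$ is simple.*
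3. *Suppose $d(\mu)\ne1$ for some cycle $\mu$. Then $G$ is finitely generated, $\operatorname{rank}Z+\operatorname{rank}T\le k$, and $M_\varphi\cong\mathcal R_T$ for every extremal KMS state $\varphi$.*
4. *Suppose $d(\mu)=1$ for every cycle $\mu$, and let $\varphi$ be extremal. If $[\mathbb Z^k:Z]<\infty$, then $M_\varphi$ is a matrix algebra of dimension $|V|\,[\mathbb Z^k:Z]$. Otherwise it is the hyperfinite II$_1$ factor.*

Part (2), applied to twisted $k$-graphs, answers the question of [AS] affirmatively. The next theorem has no hypotheses on $X$ or $D$.

**Theorem B.** *Let $X$ be any linear $k$-graph with any weight, and let $\varphi$ be an extremal KMS state of $\mathcal T_X$ or $\mathcal O_X$. Then either $M_\varphi$ has type I, or there are nonempty sets $C\subset V$ and $I\subset\{1,\dots,k\}$ such that:*

* *the spaces $X_p(v,w)$ with $v,w\in C$ and $p\in\mathbb N^I$ form a strongly connected linear graph $Y$ on which $D$ is critical;*
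* *a corner of $M_\varphi$ is isomorphic to the factor given by Theorem A for $Y$.*

*Hence $M_\varphi$ has type I, is hyperfinite of type II, or is $\mathcal R_T$ with $\operatorname{rank}T\le k$.*

For a $k$-graph, let $\tau^p$ be the shifts on the infinite path space, so that $\operatorname{Per}\Lambda=\{p-q:\tau^p=\tau^q\}$.

**Theorem C.**

1. *Let $\Lambda$ be a finite strongly connected $k$-graph without sources, $c$ a 2-cocycle, and $D$ a critical weight that is diagonal in the basis $(\delta_\mu)$. If $c=1$ or $\operatorname{Per}\Lambda=0$, then $G=\operatorname{Per}\Lambda\times T_0$.*
2. *For every finitely generated subgroup $T\subset\mathbb R$, some finite one-vertex twisted higher-rank graph with its preferred weight has $M_\omega\cong\mathcal R_T$.*
3. *Let $X$ be given by a unitary $\mathbb C^m\otimes\mathbb C^n\to\mathbb C^n\otimes\mathbb C^m$, with $m,n\ge2$ and the preferred weight. If $\log m/\log n\notin\mathbb Q$, then $M_\omega$ is a III$_1$ factor. If $m^a=n^b$ with $\gcd(a,b)=1$, put $\ell=m^{1/b}$. Then exactly one of the following holds:*
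   * *(a) $M_\omega$ is a factor of type III$_{1/\ell}$;*
   * *(b) $M_\omega$ is a factor of type III$_0$;*
   * *(c) $Z\cong\mathbb Z$, and all extremal KMS states have type III$_{\ell^{-q}}$ for one integer $q\ge1$.*

   *For every $m=n\ge2$, all three cases and all values of $q$ occur.*

For $c=1$ and the preferred weight, Theorems A and C(1) recover the results of [Y1, HLRS, LLNSW] stated above. Theorem C(3) shows that two conclusions of [LLNSW] fail in the larger class: the absence of type III$_0$, and independence from the commutation rules.

Davidson and Yang [DY, §3] asked for a combinatorial condition on $\theta$ equivalent to periodicity. No algorithmically checkable condition exists.

**Theorem D.** *No algorithm decides, given $n$ and a permutation $\theta$ of $\{1,\dots,n\}^2$, whether $\pi_\omega(\mathcal O_\theta)''$ is a factor. The same holds for aperiodicity of $\mathbb F_\theta^+$ and for simplicity of $\mathcal O_\theta$. The least period of a periodic $\mathbb F_\theta^+$ has no computable bound in terms of $n$.*

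*Fix $\zeta\in\mathbb T$ of infinite order and let $n\ge2$. The relations $e_if_j=\zeta f_{j'}e_{i'}$ always give a factor $M_\omega$, of type III$_0$ or III$_{1/n}$, and no algorithm decides which.*

The proof of Theorem A uses no groupoid model. Its main step is Lemma 4: a homogeneous element of $M_\varphi$ that implements a modular automorphism lies in a specified finite-dimensional space. We combine this with a harmonic function argument in the continuous core. The link between harmonic functions and flows of weights goes back to Connes and Woods [CW]; see also [Iz].

## 2. Preliminaries

We use the following standard facts about a KMS state $\varphi$ [BR, §5.3].

* It extends to a faithful normal state of $M_\varphi$, whose modular group extends $\sigma$.
* It is extremal if and only if $M_\varphi$ is a factor.
* A positive functional that satisfies (1) and is dominated by a multiple of $\varphi$ equals $\varphi(b\,\cdot)$ for some $b$ in the centre of $M_\varphi$.

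We write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$.

In $\mathcal T_X$ the $Q_p$ are projections commuting with the $P_v$, and $Q_{p+q}=\sum_{e\in B_p}S_eQ_qS_e^*$. For $\xi\in X_q$ we have $Q_qS_\xi=S_\xi$, and hence
$$Q_pS_\xi=Q_{p\vee q}S_\xi=S_\xi Q_{(p\vee q)-q}.\tag{3}$$
For $\eta\in X_p$ we have $S_\eta^*S_\xi=S_\eta^*Q_{p\vee q}S_\xi$. Expanding $Q_{p\vee q}$ shows that the elements $S_eS_f^*$ span a dense \*-subalgebra.

*From here through Section 5, $X$ is strongly connected and $\mathcal O=\mathcal O_X$.*

We first check that $P_v\ne0$ in $\mathcal O$. Left multiplication on $\bigoplus_pX_p$ represents $\mathcal T_X$ and shows that the decreasing projections $P_vQ_p$ are nonzero. So some state of $\mathcal T_X$ equals $1$ on all of them. In its GNS representation, $\inf_pQ_p$ is central by (3) and fixes the cyclic vector, so it equals $1$. This representation factors through $\mathcal O$ and does not kill $P_v$.

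Let $\mathcal A_{p,q}\subset\mathcal O$ be the span of the $S_\xi S_\eta^*$ with $\xi\in X_p$ and $\eta\in X_q$. For a linear map $U:X_q\to X_p$ sending each $X_q1_w$ into $X_p1_w$, put $S(U)=\sum_{f\in B_q}S_{Uf}S_f^*$. Then $S(U)S_\eta=S_{U\eta}$. So $U\mapsto S(U)$ is a bijection onto $\mathcal A_{p,q}$, and it respects products and adjoints. The relations $Q_n=1$ give $S(U)=S(U\otimes1)\in\mathcal A_{p+n,q+n}$. Put
$$\mathcal A_g=\bigcup_{p\in\mathbb N^k}\mathcal A_{g_++p,\,g_-+p},\qquad\mathcal A=\sum_{g\in\mathbb Z^k}\mathcal A_g.$$
Then $\mathcal A$ is a dense $\mathbb Z^k$-graded \*-subalgebra.

The gauge action of $\mathbb T^k$ is $\gamma_z(S_\xi)=z^pS_\xi$ for $\xi\in X_p$. The map $\Phi_g=\int z^{-g}\gamma_z\,dz$ has range $\overline{\mathcal A_g}$. The fixed point algebra $\overline{\mathcal A_0}$ is AF, so $\mathcal O$ is nuclear [BO, Theorem 4.5.2]. Thus every $M_\varphi$ is injective and has separable predual.

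**Lemma 1.** *The only gauge-invariant closed ideals of $\mathcal O$ are $0$ and $\mathcal O$. Every gauge-invariant central element is scalar.*

*Proof.* A nonzero invariant ideal meets $\overline{\mathcal A_0}$ nontrivially, because $\Phi_0$ is faithful. Hence it meets some finite-dimensional algebra $\mathcal A_{p,p}$ nontrivially. It therefore contains some $S_eS_e^*$, and so $P_v$ with $v=s(e)$. For a path $f\in X_q(v,w)$ we have $P_w=S_f^*P_vS_f$, so the ideal contains $1$.

If $b$ is invariant and central and $\lambda$ lies in its spectrum, then $b-\lambda$ generates a proper invariant ideal. So $b=\lambda$. ∎

We have $W_pW_q=W_{p+q}$, and some finite sum $W$ of these matrices has strictly positive entries. Let $h$ and $l$ be the right and left Perron vectors of $W$, normalised by $\sum_vh_v=1$ and $\max_vl_v=1$. Each $W_p$ commutes with $W$, so $h$ and $l$ are eigenvectors of $W_p$. As they are strictly positive, the eigenvalue is the spectral radius of $W_p$.

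**Lemma 2.** *$\mathcal O$ has a KMS state if and only if $D$ is critical. In that case all KMS states agree on $\mathcal A_0$, and exactly one of them, $\omega$, is gauge-invariant. The representation $\pi_\omega$ is faithful. For every KMS state $\varphi$, the representation $\pi_\varphi$ is injective on each $\mathcal A_g$.*

*Proof.* By (1), a KMS state satisfies $\varphi(S_eS_f^*)=\delta_{e,f}d(e)\varphi(P_{s(e)})$ for $e,f\in B_p$. So the probability vector $(\varphi(P_v))_v$ is fixed by all $W_p$. It must equal $h$, and $D$ is critical.

Conversely, suppose $W_ph=h$ for all $p$. Then
$$\omega(S_eS_f^*)=\delta_{e,f}\,d(e)\,h_{s(e)}$$
defines compatible faithful states on the algebras $\mathcal A_{p,p}$. Extend to $\overline{\mathcal A_0}$ and compose with $\Phi_0$.

It suffices to check (1) for $e\in B_p$ and $x=S_fS_{e'f'}^*$, where $f,f'\in B_q$, $e'\in B_p$ and $s(e')=r(f')$. Both sides then equal $\delta_{e,e'}\delta_{f,f'}d(e)d(f)h_{s(f)}$.

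The kernel of $\pi_\omega$ is gauge-invariant, so it is zero by Lemma 1. Finally, $\varphi(x^*x)=\omega(x^*x)>0$ for $0\ne x\in\mathcal A_g$. ∎

*From here through Section 5, $D$ is critical.* Put
$$\mathsf p(e)=d(e)\,h_{s(e)}/h_{r(e)}.$$
This function is positive and multiplicative on paths, and it equals $d$ on cycles. For all $v$ and $p$, its sum over $\{e\in B_p:r(e)=v\}$ is $1$.

## 3. Rigidity of intertwiners

Call an element $u$ of $\mathcal O$, or of $M_\varphi$, a *$t$-intertwiner* if $ux=\sigma_t(x)u$ for all $x$ in that algebra.

**Lemma 3.** *We have $(g,t)\in G$ if and only if $\mathcal A_{g_+,g_-}$ contains a nonzero $t$-intertwiner. In that case the $t$-intertwiners in $\mathcal A_g$ are the scalar multiples of one unitary $u_{g,t}$.*

*Proof.* Let $u=S(U)\in\mathcal A_{g_+,g_-}$. The map $U$ preserves the $(v,w)$-components exactly when $u$ commutes with all $P_v$. Equation (2) then says
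$$u=\sum_{e\in B_{\varepsilon_i}}d(e)^{it}S_euS_e^*\qquad(i=1,\dots,k).$$
This gives $uS_e=d(e)^{it}S_eu$ and $S_e^*u=d(e)^{it}uS_e^*$, so $u$ is a $t$-intertwiner. Conversely, a $t$-intertwiner commutes with the $P_v$, and $u=uQ_{\varepsilon_i}$ gives the displayed equation.

If $u,u'\in\mathcal A_g$ are $t$-intertwiners, then $u^*u'$ and $uu^*$ are central and gauge-invariant. They are scalars by Lemma 1, which proves the last claim. ∎

**Lemma 4.** *Let $\varphi$ be a KMS state. Let $u\in M_\varphi$ be a nonzero $t$-intertwiner in the $\|\cdot\|_\varphi$-closure of $\pi_\varphi(\mathcal A_g)$. Then $(g,t)\in G$ and $u\in\mathbb C\,\pi_\varphi(u_{g,t})$.*

*Proof.* For $a\in M_\varphi$, equation (1) and $Q_p=1$ give
$$\|a\|_\varphi^2=\sum_{e\in B_p}d(e)\,\varphi(S_e^*a^*aS_e)\ \ge\ \sum_{e\in B_p}d(e)\,\|S_e^*aS_e\|_\varphi^2.$$
Let $\mathcal E=\pi_\varphi(\mathcal A_{g_+,g_-})$, and let $\delta_w$ be the $\|\cdot\|_\varphi$-distance from $P_wu$ to $\mathcal E$.

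Take $x\in\pi_\varphi(\mathcal A_{g_++p,\,g_-+p})$ and $e\in B_p$. Since $X_{g_\pm+p}$ is spanned by $X_pX_{g_\pm}$, we have $S_e^*xS_e\in\mathcal E$. Also $S_e^*uS_e=d(e)^{it}P_{s(e)}u$. Therefore
$$\|u-x\|_\varphi^2\ \ge\ \sum_{e\in B_p}d(e)\,\delta_{s(e)}^2=\sum_w\delta_w^2\sum_vW_p(v,w)\ \ge\ \sum_wl_w\delta_w^2.$$
The last step uses $lW_p=l$ and $l_v\le1$.

The final bound does not depend on $p$ or $x$, and the left side can be made arbitrarily small. So every $\delta_w$ is zero. As $\mathcal E$ is finite-dimensional, $u=\sum_wP_wu$ lies in $\mathcal E$.

Write $u=\pi_\varphi(u')$ with $u'\in\mathcal A_{g_+,g_-}$. For $x\in\mathcal A_n$, the element $u'x-\sigma_t(x)u'$ lies in $\mathcal A_{g+n}\cap\ker\pi_\varphi$, which is zero by Lemma 2. So $u'$ is a $t$-intertwiner, and Lemma 3 applies. ∎

The unitary $u_{g,t}u_{g',t'}^*\in\mathcal A_{g-g'}$ is a $(t-t')$-intertwiner. By Lemma 4, $G$ is therefore a group.

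**Lemma 5.** *We have $(0,t)\in G$ if and only if $t\in T_0$. If $(g,t)\in G$, then $\dim X_{g_+}(v,w)=\dim X_{g_-}(v,w)$ for all $v,w$. If $d(\mu)\ne1$ for some cycle $\mu$, then $G$ is free abelian of rank at most $k$.*

*Proof.* A unitary $\sum_vc_vP_v$ is a $t$-intertwiner exactly when $c_{r(e)}=d(e)^{it}c_{s(e)}$ for all paths $e$. This forces $t\in T_0$. Conversely, let $t\in T_0$ and fix $v_0$. Put $c_v=d(e)^{it}$ for any path $e$ with $r(e)=v$ and $s(e)=v_0$. Closing $e$ up to a cycle shows that $c_v$ does not depend on $e$, and these numbers solve the equations.

The second claim holds because $u_{g,t}=S(U)$ with $U$ unitary.

For the third, put $N_p(v,w)=\dim X_p(v,w)$. As for the $W_p$, there are a strictly positive vector $x$ and $\rho\in(0,\infty)^k$ with $N_px=\rho^px$ for all $p$. By the second claim, $\rho^g=1$ whenever $(g,t)\in G$.

Suppose $\rho=(1,\dots,1)$. Then $x_v\ge x_w$ whenever $N_p(v,w)\neq0$, so $x$ is constant and each $N_p$ has row sums $1$. This gives $\mathsf p\equiv1$, contradicting $d(\mu)\ne1$.

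So the image of $G$ in $\mathbb Z^k$ has rank at most $k-1$. The kernel $0\times T_0$ of the projection is cyclic. Thus $G$ is finitely generated, torsion-free and of rank at most $k$. ∎

## 4. Proof of Theorem A(1) and A(2)

Identify $\mathcal O$ with its image in $M_\omega$. Choose the unitaries $u_g=u_{g,0}$ on a basis of $Z$ and extend multiplicatively. Since $\omega(u_g)=\delta_{g,0}$, they generate a copy of $C^*(Z)$.

**The centre.** The gauge action extends to $M_\omega$, and each $\Phi_g$ is $\|\cdot\|_\omega$-contractive. If $b\in M_\omega$ is central, then $\Phi_g(b)$ is a $0$-intertwiner in the $\|\cdot\|_\omega$-closure of $\mathcal A_g$. By Lemma 4, it is a multiple of $u_g$ if $g\in Z$, and zero otherwise. By Fejér summation, the $u_g$ span a weakly dense subspace of the centre.

The $\omega$-preserving conditional expectation $\Psi$ onto the centre therefore satisfies
$$\Psi(x)=\sum_{g\in Z}\omega(u_g^*x)\,u_g\qquad(x\in\mathcal A),$$
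where the sum is finite. So $\Psi(\mathcal O)=C^*(Z)$, and this is the centre of $\mathcal O$.

**KMS states.** Each functional $\omega(u_g^*\,\cdot)$ satisfies (1). Hence $\chi\circ\Psi$ is a KMS state extending $\chi$, for every state $\chi$ of $C^*(Z)$.

Conversely, let $\varphi$ be a KMS state. Then $\int\varphi\circ\gamma_z\,dz=\omega$ by Lemma 2. So
$$\varphi\circ\Phi_g=\int z^{-g}\,\varphi\circ\gamma_z\,dz$$
is a linear combination of positive functionals that satisfy (1) and are dominated by $\omega$. It therefore equals $\omega(b\,\cdot)$ for some central $b\in M_\omega$.

For $x\in\mathcal A_g$ we obtain $\varphi(x)=\omega(\Phi_{-g}(b)x)$. This is zero if $g\notin Z$. If $g\in Z$, it is a constant times $\omega(u_g^*x)$, and taking $x=u_g$ shows that the constant is $\varphi(u_g)$. Hence $\varphi=\varphi\circ\Psi$.

This proves A(1), and the equivalence of the first three conditions in A(2).

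**Simplicity.** If $\mathcal O$ is simple, its centre is trivial, so $Z=0$. For the converse we use the classical orbit argument for compact group actions. Let $J$ be a maximal ideal of $\mathcal O$.

*Claim.* Let $K\subset\mathbb T^k$ be closed, and let $L$ be a primitive ideal containing $\bigcap_{z\in K}\gamma_z(J)$. Then $L=\gamma_z(J)$ for some $z\in K$.

Suppose not, and let $z\in K$. By maximality $\gamma_z(J)\not\subset L$, so there is a positive $a\in\gamma_z(J)$ with $\|a+L\|=1$. For $z'$ in a neighbourhood $O_z$ of $z$ we have $\|a+\gamma_{z'}(J)\|<1/2$. Thus $(a-\frac12)_+$ lies in the ideal $J_z=\bigcap_{z'\in O_z}\gamma_{z'}(J)$ but not in $L$. Finitely many $O_z$ cover $K$, and the intersection of the corresponding $J_z$ lies in $L$. This contradicts primeness of $L$ and proves the claim.

By Lemma 1, $\bigcap_{z\in\mathbb T^k}\gamma_z(J)=0$. The claim now shows that the continuous map $z\mapsto\gamma_z(J)$ into $\operatorname{Prim}\mathcal O$ is surjective and closed. Hence $\operatorname{Prim}\mathcal O$ is homeomorphic to the compact Hausdorff space $\mathbb T^k/\operatorname{Stab}(J)$.

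If $Z=0$, the centre of $\mathcal O$ is trivial. By the Dauns–Hofmann theorem this space is then a point, so $\mathcal O$ is simple. ∎

## 5. Proof of Theorem A(3) and A(4)

Let $\varphi$ be an extremal KMS state, and write $\pi=\pi_\varphi$ and $M=M_\varphi$. By A(1), $\varphi$ restricts to a character of $C^*(Z)$. Since $\varphi$ is faithful on $M$, each $\pi(u_g)$ is scalar. Hence $\pi(\mathcal A_g)$ depends only on the coset $g+Z$.

The state $\varphi$ vanishes on $\mathcal A_g$ for $g\notin Z$. It is therefore invariant under the compact group $K=Z^\perp\subset\mathbb T^k$, whose dual is $\mathbb Z^k/Z$. So $K$ acts on $M$. Applying the spectral projections of this action gives:
$$\text{an element of }M\text{ of }K\text{-degree }g+Z\text{ lies in the }\|\cdot\|_\varphi\text{-closure of }\pi(\mathcal A_g).\tag{4}$$

### 5.1 The finite case

Suppose $d(\mu)=1$ for all cycles $\mu$. Every path extends to a cycle and $\mathsf p\le1$, so $\mathsf p\equiv1$. Thus each dimension matrix $N_p$ has row sums $1$. It has no zero column, because $lW_p=l$. So $N_p$ is a permutation matrix, and $\dim\mathcal A_g=|V|$ for every $g$.

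The spaces $\pi(\mathcal A_g)$ for distinct cosets are orthogonal, and together they span a dense subspace. Hence $\dim M=|V|\,[\mathbb Z^k:Z]$.

Since $d(e)=h_{r(e)}/h_{s(e)}$, equation (1) shows that $x\mapsto\sum_vh_v^{-1}\varphi(P_vx)$ is a faithful finite trace. So $M$ is a finite injective factor, and A(4) follows from [Co].

### 5.2 The type III case

Fix a cycle $\mu$ with $a:=\log d(\mu)\ne0$. The rank statement in A(3) follows from Lemma 5, because $T\cong G/(Z\times0)$.

The next lemma is the classical Choquet–Deny argument [CD].

**Lemma 6.** *Let $f:V\times\mathbb R\to\mathbb R$ be bounded and harmonic, in the sense that*
$$f(v,y)=\sum_{e\in B_p,\ r(e)=v}\mathsf p(e)\,f\big(s(e),\,y+\log d(e)\big)$$
*for all $v,y,p$ and $B_p$. Then $f(v,y+a)=f(v,y)$ for all $v,y$.*

*Proof.* Put $\Delta f(v,y)=f(v,y+a)-f(v,y)$ and $c=\sup\Delta f$. Choose $v$ and $y_n$ with $\Delta f(v,y_n)\to c$. Let $f'$ be a pointwise cluster point of the translates $f(\cdot,\cdot+y_n)$. The sums above are finite, so $f'$ and $\Delta f'$ are bounded and harmonic. Moreover $\Delta f'\le c=\Delta f'(v,0)$.

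It follows that $\Delta f'(s(e),\log d(e))=c$ for every path $e$ with $r(e)=v$. Choose a path $e_0$ with $r(e_0)=v$ and $s(e_0)=r(\mu)=:w$. Taking $e=e_0\mu^j$ and summing over $0\le j<n$ gives
$$f'(w,\log d(e_0)+na)-f'(w,\log d(e_0))=nc.$$
Boundedness forces $c=0$, so $\Delta f\le0$. Now apply the same argument to $-f$. ∎

Let $\widetilde M=M\rtimes_\sigma\mathbb R$. It is generated by $M$ and unitaries $\lambda(t)$ implementing $\sigma_t$. The dual action is given by $\hat\sigma_y(\lambda(t))=e^{-iyt}\lambda(t)$, and its fixed point algebra is $M$. The flow of weights is the restriction of $\hat\sigma$ to the centre $\mathcal Z$ of $\widetilde M$ [Ta, Chapters X and XII]. It is ergodic because $M$ is a factor.

The action of $K$ extends to $\widetilde M$, fixing each $\lambda(t)$, and commutes with $\hat\sigma$. Let $\mathcal Z_\kappa$, for $\kappa\in\mathbb Z^k/Z$, be its spectral subspaces in $\mathcal Z$.

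**Step 1: $\hat\sigma_a$ is the identity on $\mathcal Z_0$.**

Let $E:\widetilde M\to\lambda(\mathbb R)''$ be the faithful normal conditional expectation with $E(x\lambda(t))=\varphi(x)\lambda(t)$ for $x\in M$. It is the restriction of the slice map $\varphi\otimes\mathrm{id}$. It is $K$-invariant and commutes with $\hat\sigma$. We have
$$E(S_ex)=d(e)\,\hat\sigma_{\log d(e)}\big(E(xS_e)\big)\qquad(x\in\widetilde M).$$
Indeed, for $x=x_0\lambda(t)$ with $x_0\in M$, both sides equal $d(e)\varphi(x_0S_e)\lambda(t)$. The general case follows by normality.

For $b\in\mathcal Z$ and $e,f\in B_p$, taking $x=bS_f^*$ gives
$$E(bS_eS_f^*)=\delta_{e,f}\,d(e)\,\hat\sigma_{\log d(e)}\big(E(bP_{s(e)})\big).\tag{5}$$

Let $b\in\mathcal Z_0$, and let $\psi$ be a normal functional on $\lambda(\mathbb R)''$. Summing (5) over $e=f$ with $r(e)=v$ shows that the bounded function
$$(v,y)\mapsto h_v^{-1}\operatorname{Re}\psi\big(\hat\sigma_y(E(bP_v))\big)$$
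is harmonic. By Lemma 6, the element $b'=\hat\sigma_a(b)-b\in\mathcal Z_0$ satisfies $E(b'P_v)=0$ for all $v$.

By (5), $E(b'x)=0$ for $x\in\pi(\mathcal A_0)$, and hence for $x\in\pi(\mathcal A_g)$ with $g\in Z$. For $g\notin Z$ the same holds by $K$-invariance. By normality and the module property of $E$, it holds for all $x\in\widetilde M$. Taking $x=b'^*$ gives $b'=0$.

**Step 2: the flow has an invariant probability measure.**

For $b\in\mathcal Z$ put
$$\nu(b)=\frac1{|a|}\int_0^{|a|}\hat\sigma_y\Big(\int_K\gamma_z(b)\,dz\Big)\,dy.$$
By Step 1 this element is $\hat\sigma$-invariant, so it is scalar. Thus $\nu$ is a faithful normal $\hat\sigma$-invariant state on $\mathcal Z$. The flow of weights of a semifinite factor is translation on $\mathbb R$, which has no such state. So $M$ has type III.

**Step 3: $\mathcal Z$ is spanned by joint eigenvectors of $K$ and $\hat\sigma$.**

Suppose $\mathcal Z_\kappa\ne0$. Polar parts of elements of $\mathcal Z_\kappa$ lie in $\mathcal Z_\kappa$. Let $w$ be the sum of a maximal family of nonzero partial isometries in $\mathcal Z_\kappa$ with orthogonal supports. By maximality $1-w^*w$ annihilates $\mathcal Z_\kappa$, so $w^*w$ is the support of $\mathcal Z_\kappa$. This projection is $\hat\sigma$-invariant, hence equal to $1$. Thus $w$ is unitary and $\mathcal Z_\kappa=w\mathcal Z_0$.

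By Step 1, $\hat\sigma_a$ acts on $\mathcal Z_\kappa$ as multiplication by the unitary $c=w^*\hat\sigma_a(w)$. Then
$$\hat\sigma_y(c)\,\hat\sigma_y(w)=\hat\sigma_a\hat\sigma_y(w)=c\,\hat\sigma_y(w).$$
So $c$ is invariant and hence scalar, say $c=e^{iat'}$. The group $y\mapsto e^{-iyt'}\hat\sigma_y$ is therefore periodic on $\mathcal Z_\kappa$. By Fejér summation, its eigenvectors span a weakly dense subspace of $\mathcal Z_\kappa$. The spaces $\mathcal Z_\kappa$ in turn span a weakly dense subspace of $\mathcal Z$.

**Step 4: identification of the flow.**

Let $0\ne b\in\mathcal Z_{g+Z}$ satisfy $\hat\sigma_y(b)=e^{iyt}b$. Then $u=b\lambda(t)$ is fixed by $\hat\sigma$, so $u\in M$. It is a $t$-intertwiner of $K$-degree $g+Z$. By (4) and Lemma 4, $t\in T$.

Conversely, let $(g,t)\in G$. The automorphism $\operatorname{Ad}\pi(u_{g,t})=\sigma_t$ preserves $\varphi$. So $\pi(u_{g,t})$ lies in the centraliser of $\varphi$ and commutes with $\lambda(\mathbb R)$. Hence $\pi(u_{g,t})\lambda(-t)$ is a unitary in $\mathcal Z$, on which $\hat\sigma_y$ acts by $e^{iyt}$.

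Choose such unitaries $w_1,\dots,w_r$ for a basis $t_1,\dots,t_r$ of $T$. By ergodicity, an eigenvector is determined up to a scalar by its eigenvalue. By Step 3, the $w_j$ therefore generate $\mathcal Z$.

Invariance of $\nu$ gives $\nu(w_1^{n_1}\cdots w_r^{n_r})=0$ for $n\ne0$. So the joint distribution of the $w_j$ is Haar measure. As $\nu$ is faithful and normal, $\mathcal Z\cong L^\infty(\mathbb T^r)$ with the linear flow of Section 1.2. Hence $M\cong\mathcal R_T$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

An extremal KMS state of $\mathcal O_X$ lifts to a KMS state of $\mathcal T_X$ with the same factor. So it suffices to treat $\mathcal T_X$. We work in the factor $M=M_\varphi$.

By (3), each projection $\lim_nQ_{n\varepsilon_i}$ is central, so it is $1$ or $0$. Let $I$ be the set of $i$ for which it is $1$, and let $J$ be the complement. Then $Q_p=1$ for $p\in\mathbb N^I$.

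Put $P=\prod_{j\in J}(1-Q_{\varepsilon_j})$. For $n\in\mathbb N^J$, expanding the products gives
$$\sum_{e\in B_n}S_ePS_e^*=\prod_{j\in J}\big(Q_{n_j\varepsilon_j}-Q_{(n_j+1)\varepsilon_j}\big).$$
The right sides sum to $1$ over $n\in\mathbb N^J$, so $P\ne0$. By (3), $P$ commutes with $S_e$ if $e$ has degree in $\mathbb N^I$, and $PS_e=0$ otherwise.

Let $V'=\{v:PP_v\ne0\}$. Define a preorder on $V$ by $v\preceq w$ if $X_p(v,w)\ne0$ for some $p\in\mathbb N^I$. For a path $e$ of degree in $\mathbb N^I$, the partial isometry $PS_e$ has initial projection $PP_{s(e)}$ and range under $PP_{r(e)}$. So $v\preceq w\in V'$ implies $v\in V'$.

Choose a maximal element of $V'$, and let $C\subset V'$ be its equivalence class. A vertex lying between two vertices of $C$ belongs to $C$. So the spaces $X_p(v,w)$ with $v,w\in C$ and $p\in\mathbb N^I$ form a linear graph $Y$.

Put $P'=P\sum_{v\in C}P_v$. If $e$ has degree in $\mathbb N^I$, $r(e)\in C$ and $s(e)\notin C$, then $s(e)\notin V'$ by maximality, so $PS_e=0$. Thus $P'S_e=0$ unless $e$ is a path of $Y$. In that case $P'S_e=PS_e\in P'MP'$.

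The $S_eS_f^*$ span a weakly dense subspace of $M$. So $P'MP'$ is generated by the $PS_e$ with $e$ a path of $Y$. If $I=\emptyset$, this corner is $\mathbb C$, and $M$ has type I.

Suppose $I\ne\emptyset$. Compressing the identity $Q_p=1$ by $P'$, for $p\in\mathbb N^I$, shows that these generators satisfy the relations of $\mathcal O_Y$. It also shows that $1_vY_p\ne0$ for $v\in C$, so $Y$ is strongly connected.

The faithful normal state $\varphi/\varphi(P')$ of $P'MP'$ pulls back to a state $\psi$ of $\mathcal O_Y$ satisfying (1), and $M_\psi\cong P'MP'$. By Lemma 2, $D$ is critical on $Y$. Since $P'MP'$ is a factor, $\psi$ is extremal, and Theorem A applies.

For the last assertion, $M$ is an amplification of this corner. In the type III case it is isomorphic to the corner. ∎

## 7. Proof of Theorem C

**Part (1).** First let $c=1$. For each $g\in\operatorname{Per}\Lambda$ there is a central unitary in $\mathcal A_g$ [HLRS, §6]. So $\operatorname{Per}\Lambda\subset Z$ by Lemma 4.

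Conversely, let $g\in Z$. Represent $\mathcal O_X$ on $\ell^2(\Lambda^\infty)$ by $S_{\delta_\mu}\delta_x=\delta_{\mu x}$. The unitary $u_g$ commutes with all cylinder projections, so $u_g\delta_x\in\mathbb T\delta_x$. But $u_g\delta_x$ is a linear combination of vectors $\delta_{\mu\tau^{g_-}x}$ with $\mu\in\Lambda^{g_+}$. Hence $\tau^{g_+}x=\tau^{g_-}x$ for all $x$. So $Z=\operatorname{Per}\Lambda$ when $c=1$.

Now let $c$ be arbitrary, and let $U\neq0$ solve (2) for $(g,t)$. In the bases $(\delta_\mu)$, each nonzero entry of either side of (2) is a single entry of $U$ times a number of modulus one. Taking absolute values shows that the matrix $(|U_{\mu\nu}|)$ solves (2) for the untwisted graph with $t=0$. Therefore
$$(g,t)\in G\ \Longrightarrow\ g\in\operatorname{Per}\Lambda.\tag{6}$$
If $c=1$ or $\operatorname{Per}\Lambda=0$, we also have $\operatorname{Per}\Lambda\times0\subset G$. Lemma 5 then gives $G=\operatorname{Per}\Lambda\times T_0$.

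**A formula for bicharacter twists.** Let $\Lambda$ have one vertex and $m_i$ edges of degree $\varepsilon_i$. Put $\mathbf m^p=\prod_im_i^{p_i}$, so that the preferred weight is $\mathbf m^{-p}$ on $X_p$. Twist by a bicharacter $c$ of $\mathbb Z^k$, applied to degrees. We claim that
$$G=\big\{(g,t):\ g\in\operatorname{Per}\Lambda,\ \ c(g,p)\overline{c(p,g)}=(\mathbf m^p)^{-it}\text{ for all }p\in\mathbb Z^k\big\}.\tag{7}$$

The twist multiplies $U\otimes1$ by $c(g,\varepsilon_i)$ and $1\otimes U$ by $c(\varepsilon_i,g)$. Define $z\in\mathbb T^k$ by $z^p=(\mathbf m^p)^{-it}c(p,g)\overline{c(g,p)}$. As in Lemma 3, equation (2) says that $u=S(U)$, formed in the *untwisted* algebra, satisfies $ux=\gamma_z(x)u$ for all $x$.

If $g\in\operatorname{Per}\Lambda$ and $z=1$, then $u=u_g$ is a solution. Conversely, let $u\ne0$ be a solution. Then $g\in\operatorname{Per}\Lambda$ by (6). The element $uu_g^*$ lies in the centre of the full matrix algebra $\mathcal A_{g_+,g_+}$, so it is scalar. Hence $u$ is a multiple of a central unitary, and $z=1$. This proves (7).

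**Part (2).** Let $t_1,\dots,t_r$ be a basis of the given group. Take the product $\Lambda=\mathbb F_2^+\times\mathbb F_3^+\times\mathbb N^r$ of free monoids. Then $\mathbf m^p=2^{p_1}3^{p_2}$ and $\operatorname{Per}\Lambda=0\times0\times\mathbb Z^r$. Put
$$\alpha(p)=\sum_{j=1}^rp_{2+j}t_j,\qquad c(p,q)=(\mathbf m^q)^{-i\alpha(p)}.$$
For $g\in\operatorname{Per}\Lambda$, the condition in (7) reads $2^{i(t-\alpha(g))}=3^{i(t-\alpha(g))}=1$. This means $t=\alpha(g)$. So $Z=0$, and $T$ is the given group. Theorem A gives $M_\omega\cong\mathcal R_T$.

These examples are modelled on crossed products by modular automorphisms, a classical source of III$_0$ factors. The realisation of quasi-free crossed products as twisted graph algebras appears in [KPS].

**Part (3).** By Lemma 5, $(g,t)\in G$ implies $m^{g_1}n^{g_2}=1$. In the irrational case this gives $g=0$. Also $T_0=0$, so $G=0$ and $M_\omega$ is a III$_1$ factor.

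In the rational case $m=\ell^b$ and $n=\ell^a$. So $T_0=\frac{2\pi}{\log\ell}\mathbb Z$, and $G/(0\times T_0)$ embeds in $\mathbb Z(a,-b)$. If this quotient is trivial, we are in case (a). Otherwise let $(g_0,t_0)$ represent a generator.

* If $\ell^{it_0}$ has infinite order, then $Z=0$ and $T=T_0+\mathbb Zt_0$ has rank $2$. This is case (b).
* If $\ell^{it_0}$ has order $q$, then $Z=\mathbb Zqg_0$ and $T=\frac{2\pi}{q\log\ell}\mathbb Z$. This is case (c).

Now let $m=n$ and $\zeta\in\mathbb T$. The relations $e_if_j=\zeta f_{j'}e_{i'}$ are the twist of $\mathbb F_\theta^+$ by $c(p,q)=\zeta^{p_1q_2}$. By Lemma 5 and part (1), $\operatorname{Per}\mathbb F_\theta^+\subset\mathbb Z(1,-1)$. Formula (7) becomes
$$G=\big\{((j,-j),t):\ (j,-j)\in\operatorname{Per}\mathbb F_\theta^+,\ \ n^{-it}=\zeta^j\big\}.\tag{8}$$
The identity permutation is aperiodic and gives case (a). The relations $e_if_j=\zeta f_ie_j$ have underlying periodicity group $\mathbb Z(1,-1)$. They give case (b) if $\zeta$ has infinite order, and case (c) with the value $q$ if $\zeta$ has order $q$. ∎

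## 8. Proof of Theorem D

We reduce from the following theorem of Kari and Ollinger [KO]:

> It is undecidable whether a given reversible one-dimensional cellular automaton $F$ satisfies $F^N=\mathrm{id}$ for some $N\ge1$.

Let $A$ be a finite set with $n=|A|\ge2$, and let $R$ be a bijection of $A^2$. Let $R^{\rm ev}$ be the map of $A^{\mathbb Z}$ that applies $R$ to all coordinate pairs $(2j,2j+1)$. Let $R^{\rm od}$ apply it to all pairs $(2j+1,2j+2)$. Let $\Lambda_R$ be the one-vertex 2-graph with $e_if_j=f_{j'}e_{i'}$ whenever $R(i,j)=(j',i')$.

**Lemma 7.** *$\operatorname{Per}\Lambda_R\ne0$ if and only if $R^{\rm od}R^{\rm ev}$ has finite order.*

*Proof.* Call an $A$-labelling of the edges of the square grid *valid* if $R(\text{bottom},\text{right})=(\text{left},\text{top})$ on every unit square. Infinite paths of $\Lambda_R$ are the valid labellings of the grid $\mathbb N^2$.

Consider the staircase whose edge number $2j$ is $(j,j)\to(j+1,j)$ and whose edge number $2j+1$ is $(j+1,j)\to(j+1,j+1)$. Every labelling $x\in A^{\mathbb Z}$ of the staircase extends uniquely to a valid labelling of $\mathbb Z^2$. One fills in the squares above it using $R$, and those below it using $R^{-1}$. The same is true for the half staircase and $\mathbb N^2$. So infinite paths are exactly the restrictions of valid labellings of $\mathbb Z^2$.

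Applying $R^{\rm ev}$ and then $R^{\rm od}$ moves the staircase across two diagonals of squares. The result is the labelling of the staircase translated by $(-1,1)$, with the same numbering of edges.

Hence $(R^{\rm od}R^{\rm ev})^N=\mathrm{id}$ if and only if every valid labelling of $\mathbb Z^2$ is invariant under translation by $(-N,N)$. Since translates of valid labellings are valid, this is equivalent to $\tau^{(N,0)}=\tau^{(0,N)}$. Finally, $\operatorname{Per}\Lambda_R\subset\mathbb Z(1,-1)$, as noted before (8). ∎

The first half of the next proof is Kari's block representation of reversible automata [Ka], in the form given by Arrighi and Nesme [AN].

**Lemma 8.** *From a reversible cellular automaton $F$ on $B^{\mathbb Z}$ with $|B|\ge2$, one can compute $A$ and $R$ such that $R^{\rm od}R^{\rm ev}$ has the same order as $F$.*

*Proof.* Find the local rule of $F^{-1}$ by exhaustive search. Let $r\ge1$ bound the radii of $F$ and $F^{-1}$, and put $\rho=3r$.

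On $B^{\mathbb Z}\times B^{\mathbb Z}$ let $\hat F=F\times\mathrm{id}$. For $L\subset\mathbb Z$, let $\kappa_L$ swap the two sequences at the sites in $L$, and put $\kappa_L'=\hat F^{-1}\kappa_L\hat F$. Direct substitution gives
$$\kappa_{\mathbb Z}\,\kappa'_{\mathbb Z}=F\times F^{-1}.$$
The involutions $\kappa'_{\{i\}}$ commute. By continuity of $\hat F^{\pm1}$, their pointwise product over $i\in L$ is $\kappa'_L$. Each $\kappa'_{\{i\}}$ changes only sites within distance $r$ of $i$, and the new values depend only on sites within distance $\rho$ of $i$.

Group the sites into cells $[2\rho j,2\rho(j+1))$, with cell alphabet $\Sigma=(B\times B)^{2\rho}$. The intervals $L_j=[2\rho j+\rho,\,2\rho j+3\rho)$ partition $\mathbb Z$. The map $\kappa'_{L_j}$ reads and changes only cells $j$ and $j+1$. It acts on them by a computable bijection $R_1$ of $\Sigma^2$ that does not depend on $j$. So $\kappa'_{\mathbb Z}=R_1^{\rm od}R_1^{\rm ev}$.

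Let $R_2$ be $R_1$ followed by the swap at every site of the two cells. Then
$$F\times F^{-1}=R_2^{\rm od}R_1^{\rm ev}.$$

It remains to use one bijection in both layers. Put $A=\Sigma\times\Sigma$, and regard a word over $A$ as a pair of words over $\Sigma$. Define $R(\alpha,\beta)=(R_2\beta,R_1\alpha)$ for $\alpha,\beta\in\Sigma^2$. Then
$$R^{\rm od}R^{\rm ev}=(R_2^{\rm od}R_1^{\rm ev})\times(R_1^{\rm od}R_2^{\rm ev}).$$
The second factor is conjugate by the shift to $R_1^{\rm ev}R_2^{\rm od}$, which is conjugate to the first factor. So both factors have the same order as $F$. ∎

By Lemmas 7 and 8 and [KO], it is undecidable whether $\operatorname{Per}\mathbb F_\theta^+=0$. By Theorems A(2) and C(1), this condition is equivalent to factoriality and to simplicity.

For a given $N$, whether $(N,-N)$ is a period is decided by the finite linear system (2), which has integer coefficients when $t=0$. A computable bound on the least period would therefore decide periodicity. So there is no such bound.

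Finally, let $\zeta$ have infinite order. By (8), $Z=0$ for every $\theta$, so $M_\omega$ is a factor. If $\mathbb F_\theta^+$ is aperiodic, then $T=\frac{2\pi}{\log n}\mathbb Z$ and the type is III$_{1/n}$. Otherwise $T$ has rank $2$ and the type is III$_0$. Deciding the type would thus decide periodicity. ∎
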